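\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\def\tr{{\rm tr}\,}
\def\la{\langle}
\def\ra{\rangle}
\def\s{\slashed}
\begin{document}

\title{Light cone QCD sum rules for $B\to K\ell^+\ell^-$ decay\\ to all orders in $\beta_0\alpha_s$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The corrections of order $\alpha_s^{n+1}\beta_0^n$ to the light cone sum rules for the $B\to K$ formfactors $f^+$, $f^-$ and $f_T$ are derived for every $n$ and at general momentum transfer. They are given for an arbitrary twist two wave function and for the chirally enhanced twist three term. Beyond one loop, only the $n=1$ term of $f^+$ with the asymptotic twist two wave function was known. At twist three, the equations of motion in $d$ dimensions also produce a finite ${\cal O}(\alpha_s)$ term which the published heavy quark limit does not contain. The size of the corrections is estimated analytically in that limit.
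\end{abstract}

\section{Introduction}

The measurements of $B\to K\ell^+\ell^-$ have made this decay one of the main probes of the flavor changing neutral current $b\to s$. In the Standard Model it is induced by loops, so its rate and its lepton polarization are sensitive to new particles. To interpret the data one needs the formfactors
\begin{align}
\la K(q)|\bar s\gamma_\mu b|B(p+q)\ra&=2f^+q_\mu+(f^++f^-)p_\mu ,\\
\la K(q)|\bar s\,i\sigma_{\mu\nu}p^\nu b|B(p+q)\ra&=-\frac{2f_T}{m_B+m_K}\left[p^2q_\mu-(pq)p_\mu\right].
\end{align}
Aliev, Koru, \"Ozpineci and Savc{\i} \cite{R1} calculated them from light cone sum rules at zeroth order in $\alpha_s$. (Their $f_T$ has the opposite sign.) The most precise values now come from lattice QCD \cite{R2}, and the sum rules provide an independent determination at large recoil.

The sum rules have been improved in several steps. The ${\cal O}(\alpha_s)$ corrections were found at twist two in \cite{R3,R4,R5} and at twist three in \cite{R6,R7,R8}. Twists five and six were estimated in \cite{R9}. Bharucha \cite{R10} obtained the $\alpha_s^2\beta_0$ correction to $f^+(0)$, and Bharucha and Vel\'asquez \'Alvarez \cite{R11} have just extended it to $p^2\neq0$. These two papers are the closest to ours. Both treat only $f^+$, only twist two and only the asymptotic wave function. The same order was studied in \cite{R12} for the different sum rules built on $B$ meson wave functions.

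This is not enough for $B\to K\ell^+\ell^-$. The photon penguin involves $f_T$, the $\tau$ mode involves $f^-$, and the kaon wave function is not asymptotic. Moreover, the twist three term proportional to $\mu_K=m_K^2/(m_s+m_q)$ is about as large as the twist two term.

In this work we remove these restrictions and calculate the terms $\alpha_s^{n+1}n_f^n$ for all $n$, where $n_f$ is the number of massless flavors. The result is eq.~(\ref{main}), with the kernels (\ref{C}) and (\ref{Rfin}). These terms are obtained exactly. Replacing $-2n_f/3$ by $\beta_0=11-2n_f/3$ is the usual large $\beta_0$ approximation \cite{R14,R15}. The method of summing quark loop chains is taken from \cite{R13,R14,R15}; it was applied to the massless $\gamma^*\gamma\pi$ amplitude by Gosdzinsky and Kivel \cite{R16}.

\section{Sum rules for the $B\to K$ formfactors with radiative corrections}

We consider the correlator
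\begin{equation}
i\int d^4x\,e^{ipx}\la K(q)|T\{\bar s(x)\Gamma b(x)\;m\,\bar b(0)i\gamma_5q'(0)\}|0\ra ,
\end{equation}
where $m$ is the $b$ quark mass, $q'$ is the spectator quark, and $\Gamma=\gamma_\mu$ or $\gamma_{\mu\nu}=\frac12[\gamma_\mu,\gamma_\nu]$. It has three invariant amplitudes $F_i$, normalized in eq.~(\ref{F}) below. Quark--hadron duality above $s_0$ and the Borel transformation give, as in \cite{R1},
\begin{gather}
f^+=\frac{f_K\,\hat BF_1}{2f_Bm_B^2},\qquad
f^++f^-=\frac{f_K\,\hat BF_2}{f_Bm_B^2},\qquad
f_T=\frac{m_B+m_K}{m}\,\frac{f_K\,\hat BF_3}{2f_Bm_B^2},\label{SR}\\
\hat BF=\frac1{2\pi i}\int ds\;e^{(m_B^2-s)/M^2}F(p^2,s),\qquad s=(p+q)^2 .\nonumber
\end{gather}
The contour runs from $s_0-i0$ to $s_0+i0$ and passes to the left of $s=m^2$.

We neglect $m_s$ and $m_K^2$ except in $\mu_K$. The three particle and twist four terms are to be added at tree level as before. We set $m=1$, take $\gamma_5$ anticommuting, and write $d=4-2\epsilon$, $h=1-\epsilon$, $\bar u=1-u$, $\tr=\frac14{\rm Tr}$ and
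\begin{gather*}
r_1=p^2,\quad r_2=(p+q)^2,\quad \Delta=r_2-r_1,\quad \rho=r_1+u\Delta,\quad y=r_1+v\Delta,\\
T(y)=1/(1-y),\qquad S(P)=(\s P+1)\,T(P^2).
\end{gather*}

Let $A(k_1)$ be the amplitude for producing an $s$ quark of momentum $k_1$ and an antiquark of momentum $k_2=q-k_1$, with the spinors and $\gamma_5$ removed. At tree level it is $A_0=\Gamma S(P)$, where $P=p+k_1$. The light cone expansion reads
\begin{gather}
{\cal F}[\Gamma]=\int_0^1du\,\varphi_K(u)\,\tr\s qA(uq)+\mu_K\la A\ra ,\label{F}\\
{\cal F}[\gamma_\mu]=F_1q_\mu+F_2p_\mu,\qquad {\cal F}[\gamma_{\mu\nu}]=F_3\,(q_\mu p_\nu-q_\nu p_\mu).\nonumber
\end{gather}

The twist three projector $\la\dots\ra$ multiplies collinear poles, so we need it in $d$ dimensions. Lorentz covariance and $k_1^2=0$ restrict it to the form
\begin{equation}
\la A\ra=\int_0^1du\left[w(u)\,\tr A-w_\sigma(u)\,q_\mu\,\tr\gamma^{\mu\nu}\frac{\partial A}{\partial k_1^\nu}\right]_{k_1=uq},\qquad \int_0^1w\,du=1 .
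\end{equation}
In the notation of \cite{R1}, $w=\varphi_p$ and $w_\sigma=\varphi_\sigma/6$. Once the three particle wave function $\varphi_{3K}$ has been separated, the Dirac equations require $\la\s k_1X\ra=\la X\s k_2\ra=0$ for every $X(k_1)$. Integrating by parts, we find
\[
u(w+w_\sigma')=(d-2)w_\sigma=\bar u(w-w_\sigma') .
\]
These are the relations of \cite{R17}, continued to $d$ dimensions. They fix all moments recursively, and their solution is
\begin{equation}
w=\frac{\Gamma(2h)}{\Gamma^2(h)}(u\bar u)^{-\epsilon},\qquad w_\sigma=\frac{u\bar u\,w}{h}.\label{w}
\end{equation}
If $A$ depends on $k_1$ only through $P^2$, another integration by parts gives
\begin{equation}
\la A\ra=\int_0^1du\,w\,\tr QA,\qquad Q=\frac2\Delta(\bar u\,\s q\s p+u\,\s p\s q).\label{Q}
\end{equation}
Projectors of this kind were used in four dimensions in \cite{R18}. At twist two we put $Q=\s q$.

The separation of $\varphi_{3K}$ survives renormalization in our approximation. The corresponding operator contains $\s z\gamma^\mu z^\nu G_{\nu\mu}$ with $z^2=0$. If its gluon is absorbed by the $s$ quark, the numerator is
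\[
(zk)\,\gamma^\mu(\s k+\s k_1)\s z\gamma_\mu-\s z(\s k+\s k_1)\s z\s k .
\]
For any power of the gluon propagator, the loop integration replaces $k$ by $-\alpha k_1$, with $\alpha$ a Feynman parameter; all other terms contain $z^2$. This leaves $-(d-2)\alpha\bar\alpha(zk_1)\s k_1\s z$, which vanishes on the spinor. The same holds for the antiquark, and the contraction with the gauge link vanishes because $z^2=0$. Hence the three particle operator does not mix into the pseudoscalar density, and (\ref{w}) defines the coefficient of $\mu_K$ at fixed $\overline{\rm MS}$ function $\varphi_{3K}$.

We now calculate the four one loop diagrams with the gluon denominator $(-k^2)^{1+\delta}$. The longitudinal part of the gluon propagator cancels in their sum, and the light quark self energies are scaleless. With $t=\delta+\epsilon$ and $j=0,1$, we define
\begin{align}
E_j(y)&=\frac{\Gamma(t)}{\Gamma(1+\delta)}\int_0^1\frac{dx\;\bar x^{\delta+j}}{[x(1-\bar xy)]^t}
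=\sum_{n\ge0}\frac{\Gamma(1-t)\Gamma(t+n)\Gamma(1+\delta+j+n)}{n!\,\Gamma(1+\delta)\Gamma(1+h+j+n)}y^n,\nonumber\\
B_j(y)&=\frac{\Gamma(1+t)}{\Gamma(1+\delta)}\int_0^1\frac{dx\;\bar x^{1+\delta+j}}{[x(1-\bar xy)]^{1+t}} .\label{EB}
\end{align}
Divergent integrals are understood by analytic continuation in $t$. Comparison of the Taylor coefficients shows that
\begin{gather}
G\equiv yE_0'+(1+\delta)E_0=yE_1'+(1+h)E_1,\qquad E_0'=yE_1'+tE_1,\nonumber\\
B_1=-G'/t,\qquad B_0=B_1+E_0'=yB_1-G.\label{rel}
\end{gather}

Since $k_1^2=k_2^2=q^2=0$, the massless denominators of each diagram combine into a single massless one. We give the $s$ quark and the antiquark the Feynman parameters $\alpha$ and $\beta$, and put $\omega=1-\alpha-\beta$. What remains is a two point integral with external momentum $R=p+\kappa$, where $\kappa=\bar\alpha k_1+\beta k_2$. The $b$ quark line receives the parameter $x$ of eq.~(\ref{EB}). In units of $g_s^2C_F/(4\pi)^{d/2}$ the correction is
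\begin{equation}
A_1=-\Gamma S\Sigma S-VS-\Gamma S\,U-\int_{\omega>0}d\alpha\,d\beta\;\omega^\delta\,\gamma^\lambda Y\gamma_\lambda ,\label{A1}
\end{equation}
where $S=S(P)$ and, between on shell spinors,
\begin{align}
\Sigma&=dE_0(P^2)-2hE_1(P^2)\s P,\nonumber\\
V&=\int_0^1d\alpha\,\bar\alpha^\delta\Big\{2\bar\alpha\,\Gamma(B_1\s R+B_0)\s k_1-cE_1'\s R\Gamma\s R
-E_0'(2\Gamma\s R-c\s R\Gamma)-\tfrac12c^2E_1\Gamma\Big\}_{\beta=0},\nonumber\\
U&=\int_0^1d\beta\,\bar\beta^\delta\Big\{-2\bar\beta\,\s k_2(B_1\s R+B_0)-dG+2hE_0'\s R\Big\}_{\alpha=0},\nonumber\\
Y&=\frac{\Gamma(3+\delta)}{\Gamma(1+\delta)}\int\frac{d^dk}{i\pi^{d/2}}\,
\frac{(\s k+\s\kappa)\,\Gamma S(R+k)\,(\s k+\s\kappa-\s q)}{(-k^2)^{3+\delta}} .\label{diag}
\end{align}
The functions in $V$ and $U$ have the argument $R^2$. The constant $c$ is defined by $\gamma^\lambda\Gamma\gamma_\lambda=c\,\Gamma$. It equals $2-d$ for the vector current and $d-4$ for the tensor current.

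In the first three terms of (\ref{A1}) we eliminate $\s k_1$, which vanishes on the left and equals $\s q$ on the right. Eq.~(\ref{Q}) then applies. After the projection $\kappa=vq$ and $R^2=y$. We introduce
\[
Z_0=(\s p+\s q+1)Q,\qquad Z_1=\frac vu\,(u\Delta-\s p\s q+\s q)Q .
\]
The tree amplitude becomes $T(\rho)\,\tr\Gamma Z_0$, and the integrand of $VS$ becomes $T(\rho)W$ with
\begin{equation}
W=\tr\Gamma\Big\{2(B_1\s p+B_0)Z_1-(\s pZ_0+Z_1)(cE_1'\s p+2E_0')+Z_0\big(cE_0'\s p-\tfrac12c^2E_1\big)\Big\}.\label{W}
\end{equation}
The curly bracket in $U$ reduces to $-2\bar v\Delta B_1-dG+2hE_0'\s P$. For the box diagram the loop integration gives
\begin{align}
\tr\s qY&=\tr\Gamma\Big\{hB_1\s q+E_0''\s p\s q\s p+\big(yE_1''+\tfrac d2E_1'\big)\s q\s p+\big(hB_1-hE_1'+\tfrac c2E_1'\big)\s p\s q\Big\},\nonumber\\
\tr Y&=-\tr\Gamma\Big\{(2+\delta)(B_1\s R+B_0)+(B_1'\s R+B_0')(v\s p\s q-\bar v\s q\s p)+(h+v)B_1\s q\Big\}.\label{Y}
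\end{align}
Its measure $d\alpha\,d\beta\,\omega^\delta$ becomes $dv\,\xi^{1+\delta}/(1+\delta)$, where $\xi=\min(v/u,\bar v/\bar u)$.

Only two limits of $A_1$ will be needed. The first is $\epsilon=0$ at fixed $t$, where
\[
E_0=\frac{\pi}{\sin\pi t}\,{}_2F_1(t,1+t;2;y),\qquad E_1=\frac{\pi(1+t)}{2\sin\pi t}\,{}_2F_1(t,2+t;3;y).
\]
Here $\gamma_\lambda\gamma^{\mu\nu}\gamma^\lambda=0$, so the box integrand is $X=-2\,\tr\s qY$ at twist two and $X=4\,\tr Y$ at twist three. For each $F_i$ and each twist, the tree kernel is $KT(\rho)$ and the one loop kernel is
\begin{align}
C(u,t)={}&-K\,\Sigma_j(\rho)\,T^2(\rho)
+KT(\rho)\int_u^1\frac{dv\,\bar v^t}{\bar u^{1+t}}\left[2\bar v\Delta B_1+4G-2\rho^{1-j}E_0'\right]\nonumber\\
&-T(\rho)\int_0^u\frac{dv\,v^t}{u^{1+t}}\,W-\frac1{1+t}\int_0^1dv\,\xi^{1+t}X ,\label{C}
\end{align}
with $\Sigma_0=4(1+\rho)E_0-4\rho E_1$ and $\Sigma_1=8E_0-2(1+\rho)E_1$. Under the integrals all functions have the argument $y$. The index is $j=0$ if the tree trace picks out the mass term of $S$, and $j=1$ if it picks out $\s P$.

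Evaluating (\ref{W}) and (\ref{Y}) and using (\ref{rel}), we obtain at twist two
\begin{equation}
\begin{array}{c|c|c|l|l}
 &K&j&W&X\\ \hline
F_1&1&0&2v\Delta B_1-2E_1-2r_1E_1'&2r_1E_0''-2B_1\\
F_2&0&-&2\Delta(E_1'-E_0')&-2\Delta E_0''\\
F_3&1&1&2v\Delta B_1-2E_0'&-2(1+t)B_1
\end{array}\label{tw2}
\end{equation}
At twist three, with $K_1=2(ur_2-\bar ur_1)/\Delta$, we obtain
\begin{align}
F_1:\quad&K=K_1,\quad j=1,\quad X=-4[1+(3+t)v]B_1-4(vy+\bar vr_1)B_1',\nonumber\\
&W=4v\left[(1-2\bar ur_1)B_1+2\bar ur_1E_1'\right]-2K_1(E_1+r_1E_1');\nonumber\\
F_2:\quad&K=2\bar u,\quad j=1,\quad X=4\bar v\Delta B_1'-4(2+t)B_1,\nonumber\\
&W=4\bar u\left[v\Delta(B_1-E_1')-E_1\right]+4ur_2E_1'-4E_0';\nonumber\\
F_3:\quad&K=2(u-\bar u)/\Delta,\quad j=0,\quad X=-4B_0',\nonumber\\
&W=4v(u-\bar u)B_1-2K_1E_0' .\label{tw3}
\end{align}

The second limit is $t\to0$ at fixed $\epsilon$. In units of $1/(t\,\Gamma(h))$, the poles are $E_j\to1/(h+j)$ and $B_j\to-T$, while $E_j'$ is finite. The pole of $Y$ comes from the term of second order in $k$ in its numerator. Using $S(P)-S(R)=S(R)(\s P-\s R)S(P)$, we find
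\begin{equation}
A_1\to g_m\Gamma(S-S^2)+\Big(g_\Gamma+\frac{2h}{1+h}\Big)A_0-{\cal K}A_0 ,\label{res}
\end{equation}
where
\[
g_m=\frac{2(1+2h)}{h(1+h)},\qquad g_\Gamma=\frac{c^2-4h^2}{2h(1+h)},
\]
\begin{align}
{\cal K}A={}&2\int_0^1\frac{d\alpha}{\alpha}\bar\alpha^h\left[A(\bar\alpha k_1)-A(k_1)\right]
+2\int_0^1\frac{d\beta}{\beta}\bar\beta^h\left[A(k_1+\beta k_2)-A(k_1)\right]\nonumber\\
&-\frac14\int_{\omega>0}d\alpha\,d\beta\,\omega^{h-1}\gamma^\lambda\,\Box_\kappa\!\left[\s\kappa A(\kappa)(\s q-\s\kappa)\right]\gamma_\lambda .\label{K}
\end{align}
Thus $g_\Gamma=0$ for the vector current and $g_\Gamma=2(1-2h)/[h(1+h)]$ for the tensor current.

The twist two projection of (\ref{K}) is immediate. For twist three, take $A=\s k_1X$ between on shell spinors. The first term of (\ref{K}) vanishes, and the second equals $2\int d\beta\,\bar\beta^h\s k_2X(k_1+\beta k_2)$. In the third we use $\Box\,\kappa^2f=4(1+h+\kappa\partial_\kappa)f$, valid at $\kappa^2=0$. After the rescaling $\beta\to\bar\alpha\beta$ the integrand is a total derivative in $\bar\alpha$. Its boundary value is $-\int d\beta\,\bar\beta^h\gamma^\lambda X\s k_2\gamma_\lambda$, which cancels the second term. The same argument applies to $A=X\s k_2$.

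The covariant functional $\la{\cal K}A\ra$ therefore obeys the conditions that led uniquely to (\ref{w}), and it must be a multiple of $\la A\ra$. The choice $A=1$ fixes the multiple to be $2(1+h)/h=g_m+2h/(1+h)$. Under the integral over $u$, the residue (\ref{res}) becomes
\begin{gather}
{\cal R}(u,h)=K\left\{-g_m\left[2\rho T^2(\rho)+jT(\rho)\right]+g_\Gamma T(\rho)-{\cal D}\right\},\label{Rfin}\\
{\cal D}_{\rm tw2}=2\int_0^1dv\,\xi^h\Big(h+\frac1{|u-v|}\Big)\left[T(y)-T(\rho)\right],\qquad {\cal D}_{\rm tw3}=g_mT(\rho).\nonumber
\end{gather}
The three terms are absorbed by the renormalization of $m$, of the tensor current, and of $\varphi_K$ or $\mu_K$. This establishes factorization for all the orders considered.

It remains to sum the chains. Let $b=\beta_0\alpha_s(\mu)/4\pi$. Each quark loop supplies the factor $D\,(-\mu^2/k^2)^\epsilon\,b/(\epsilon+b)$, where \cite{R13,R14}
\[
D=\frac{e^{\gamma_E\epsilon}}{\Gamma(h)N(h)}=1+\frac53\epsilon+\dots,\qquad
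N(h)=\frac{\Gamma(2+2h)}{6\,\Gamma(2-h)\Gamma(h)\Gamma^2(1+h)} .
\]
The $\nu$ loop term has $t=\nu\epsilon$, so the bare correction is
\[
\frac{C_F}{\beta_0}\sum_{\nu\ge1}\frac{f(\epsilon,\nu\epsilon)}{\nu}\Big(\frac b{\epsilon+b}\Big)^\nu,\qquad
f(\epsilon,t)=t\,e^{\gamma_E\epsilon}D^{t/\epsilon-1}\mu^{2t}\,{\cal F}\big|_{A=A_1}.
\]
The function $f$ is regular at the origin, and we expand it in $t$. A term $t^k$ with $k\ge1$ sums to $(k-1)!\,b^k+{\cal O}(\epsilon)$ and needs only the first limit. The term $t^0$ sums to $f(\epsilon,0)\ln(1+b/\epsilon)$ and needs only the second. The counterterms remove the poles of the coefficients in (\ref{Rfin}) multiplied by $N\ln(1+b/\epsilon)$. They multiply the same $d$ dimensional tree amplitude, so $w$ may be set to one after the subtraction.

Let $F_i^{(0)}$, $C_i(t)$ and ${\cal R}_i(h)$ denote the kernels $KT$, (\ref{C}) and (\ref{Rfin}), integrated over $u$ with weight $\varphi_K(u)$ at twist two and $\mu_K/m$ at twist three, and summed over the two twists. Collecting the terms of order $\epsilon^0$, we arrive at our main result:
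\begin{gather}
F_i=F_i^{(0)}+\frac{\alpha_sC_F}{4\pi}\sum_{n\ge0}\Big(\frac{\beta_0\alpha_s}{4\pi}\Big)^nF_{i,n},\nonumber\\
F_{i,n}=\frac1{n+1}\,\frac{d^{\,n+1}}{dt^{\,n+1}}\left[t\Big(\frac{e^{5/3}\mu^2}{m^2}\Big)^{t}C_i(t)-\frac{N(1+t)\,{\cal R}_i(1+t)}{(n+1)!}\right]_{t=0}.\label{main}
\end{gather}
Here $\alpha_s$, $m$, $\mu_K$, $\varphi_K$ and $f_T$ are $\overline{\rm MS}$ quantities at the scale $\mu$. To use the pole mass instead, one drops the first term of (\ref{Rfin}) and adds $z(t)K(2\rho T^2+jT)$ to (\ref{C}), where
\[
z(t)=4E_0(1)-2E_1(1)=\frac{6(1-t)\Gamma(t)\Gamma(1-2t)}{\Gamma(3-t)}
\]
is the known mass shift \cite{R15}. For $r_{1,2}<1$ the kernel (\ref{C}) is regular in $0<t<1$, so the renormalon at $t=1/2$ enters only through $z(t)$.

These expressions pass the following checks.
\begin{itemize}
\item The tree kernels reproduce the twist two and asymptotic twist three terms of \cite{R1} at $m_K=0$.
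\item $Ng_m$, $Ng_\Gamma$ and $N{\cal D}_{\rm tw2}$ reproduce the known all order anomalous dimensions \cite{R14} and evolution kernel \cite{R16}.
\item The corrections obey the Ward identity $p^\mu{\cal F}[\gamma_\mu]={\cal F}[1]$ at both twists and for every $t$. This follows from (\ref{W}), (\ref{Y}) and (\ref{rel}) by integrating by parts in $v$, with $c=d$ for $\Gamma=1$.
\item For $\delta=0$, the twist two kernel of $F_1$ equals $-T_1$ of eq.~(13) in \cite{R3}, including the finite part. To see this, insert $E_0=1/\epsilon+2+(1/y-1)\ln(1-y)$ and $B_0=T(y)[-1/\epsilon+(1+1/y)\ln(1-y)]$.
\end{itemize}

We close this section with the lepton polarization. For $m_\ell=0$, the asymmetry defined in \cite{R1} is
\begin{equation}
P_L=\frac{2C_{10}\,{\rm Re}\,\tilde C}{|\tilde C|^2+C_{10}^2},\qquad
\tilde C=C_9^{eff}+2C_7\,\frac{\hat BF_3}{\hat BF_1},\label{PL}
\end{equation}
where $m$ is identified with the mass in the penguin operator. The formfactor corrections thus enter $P_L$ only through one ratio, from which $f_B$ cancels.

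\section{Numerical analysis}

We have not evaluated the sum rules (\ref{SR}) numerically at the physical $b$ quark mass. Instead we use the heavy quark limit at $p^2=0$, in which the coefficients follow by hand. We take the pole mass and $\mu=m$, and keep the leading power of $\eta=1-m^2/s$. For each twist,
\begin{equation}
{\rm Im}\,C_i(t)/{\rm Im}\,F_i^{(0)}=H_0+\eta^{-t}H_1+\eta^{-2t}H_2 .
\end{equation}

To find the three functions, put $\chi=\Gamma(1-t)/[\Gamma(1+t)\Gamma(1-2t)]$. Near $y=1$ each integral in (\ref{EB}) has a regular part and a singular part, the latter coming from $x\sim1-y$. The leading singular parts are
\[
\{G,\;E_j',\;E_j,\;B_j\}\to\frac{\pi\chi}{\sin2\pi t}\,(1-y)^{-2t}\Big\{1,\;1,\;\frac{1-y}{2t-1},\;\frac{-2}{1-y}\Big\}.
\]
In units of $E_0(1)=1/[t(1-t)\chi]$, the regular parts at $y=1$ are
\[
G=-E_0'=\frac{1+t}2,\qquad E_1=\frac{1+t}{2-t},\qquad E_1'=-\frac{(1+t)(2+t)}{2(2-t)} .
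\]
In the same units, eq.~(\ref{rel}) gives
\[
\int_0^1y^tE_1\,dy=\frac{1-2t}{(1-t)(2-t)}=E_1(1)-\int_0^1y^tE_0'\,dy,\qquad\int_0^1y^{1+t}B_1\,dy=\frac{1+t}{2t}.
\]

The function $H_0$ is the coefficient of $KT(\rho)$ at $u=\rho=1$. For $F_1$, at either twist, the self energy with the mass shift, the $B$ vertex and the weak vertex give in turn
\begin{equation}
H_0=E_0(1)\left[-\frac{6(1-t)(2+t)}{2-t}+3-\Big(\frac{1+t}t-\frac{2(1-2t)}{(1-t)(2-t)}\Big)\right].
\end{equation}
For $F_3$ one adds $2(4t-1-t^2)/[(1-t)(2-t)]$ inside the square bracket.

The function $H_1$ comes from the region $\bar v\sim\eta$, $\bar u\sim1$, where the integrals over $v$ are Beta functions. The box contributes at both twists, and the $B$ vertex only at twist two:
\begin{equation}
H_1^{\rm tw2}=\frac{2}{t(1-t)}\int_0^1du\,\frac{\varphi_K(u)}{\varphi_K'(1)}\left[\frac1{\bar u^{2+t}}+\frac{1\mp t}{\bar u^{1+t}}\right],\qquad H_1^{\rm tw3}=\frac2{t^2}.
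\end{equation}
The upper sign refers to $F_1$ and the lower one to $F_3$.

The function $H_2$ comes from $\bar u\sim\bar v\sim\eta$ and is the same for $F_1$ and $F_3$. Only the $B$ vertex is not elementary. With $a=\bar v/(1-r_2)$, its integrand is proportional to $a\,\partial_a[a^t(1+a)^{-2t}]$, and an integration by parts leaves
\begin{gather*}
I=\int_0^\infty\frac{da}{1+a}\int_0^1\frac{d\beta\,\beta^t}{(1+a\beta)^{2t}}=\sum_{n\ge0}\frac{n!\,\Gamma(1+t)}{(n+2t)\,\Gamma(2+t+n)},\\
2t(1-t)\,I=1-4\zeta_2t^2+16\zeta_3t^3-38\zeta_4t^4+\dots
\end{gather*}
The contributions of the diagrams to $H_2/\chi$ are
\[
\begin{array}{c|cccc}
&\mbox{self energy}&\mbox{weak vertex}&B\mbox{ vertex}&\mbox{box}\\ \hline
\mbox{twist 2}&\frac2{t(1-2t)^2}&\frac1{t^2(1-2t)}&-\frac1{t^2(1-2t)}-\frac{2I}t&0\\[1mm]
\mbox{twist 3}&\frac2{t(1-2t)}&\frac1{t^2}&\frac1{t^2}-\frac{2I}t&-\frac2{t^2}
\end{array}
\]

From now on we take $\varphi_K=6u\bar u$ and write $L=\ln\eta$. The ratio ${\rm Im}\,{\cal R}_i(1+t)/{\rm Im}\,F_i^{(0)}$ equals $g_\Gamma-g_m$ at twist three. At twist two it equals
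\[
g_\Gamma-2\left\{\frac{\eta^t}{1-t}\Big(\frac{1+t}{2-t}-\frac1t\Big)+L+2\psi(2+t)-\psi(t)-\psi(2)-\frac{1+t}{2+t}\right\}.
\]
Eq.~(\ref{main}) now yields all the coefficients $c_n={\rm Im}F_{i,n}/{\rm Im}F_i^{(0)}$. For $F_1$ the first two are
\begin{align}
c_0^{\rm tw2}&=3+\pi^2-6L-2L^2,\label{c02}\\
c_1^{\rm tw2}&=\tfrac{451}{12}+\tfrac7{18}\pi^2-17\zeta_3-\big(\tfrac{329}{12}+2\pi^2\big)L+\tfrac34L^2+\tfrac56L^3,\label{c12}\\
c_0^{\rm tw3}&=-4+\tfrac23\pi^2-2L-L^2,\label{c03}\\
c_1^{\rm tw3}&=-\tfrac{31}8+\tfrac19\pi^2-16\zeta_3-\big(\tfrac{28}3+2\pi^2\big)L+\tfrac13L^2+L^3 .
\end{align}
For $M^2\to\infty$ the sum rule averages these over $0<\eta<\eta_0=1-m^2/s_0$, with weight $\eta$ at twist two and weight $1$ at twist three.

The average of (\ref{c02}) agrees with eq.~(14) of \cite{R4}. The one loop differences between $F_3$ and $F_1$ agree with eqs.~(33) and (35) of \cite{R7}. As a two loop test, we compared the coefficients of $1$, $\pi^2$, $L$ and $L^2$ in (\ref{c12}) with the corresponding limit of eq.~(A2) of \cite{R11}, and they agree.

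Eq.~(\ref{c03}), however, differs from the published result. With $L_0=\ln\eta_0$, its average is $\frac23\pi^2-4-L_0^2$. Eq.~(31) of \cite{R7}, evaluated with $\varphi_p=1$ and $\varphi_\sigma=6u\bar u$, gives $\pi^2-6+2L_0-2L_0^2$.

The difference can be traced to the weight $w$. For an arbitrary weight, the pole of the twist three kernel of $F_1$ has the relative spectral density
\[
-3w(v)-2\int_0^1du\,\frac{w(u)-w(v)}{|u-v|},\qquad v=1-\eta\to1 .
\]
The first term is removed by the renormalization of $\mu_K$. The second vanishes for $w=1$. Eq.~(\ref{w}), on the other hand, gives $w=1-\epsilon(\ln u\bar u+2)+\dots$, and together with the factor $1/\epsilon$ this leaves
\begin{equation}
2\int_0^1du\,\frac{\ln u\bar u-\ln v\bar v}{|u-v|}=\ln^2\frac v{\bar v}-\frac{\pi^2}3\;\to\;L^2-\frac{\pi^2}3 .\label{shift}
\end{equation}
If (\ref{shift}) is subtracted from (\ref{c03}), the average coincides exactly with that of \cite{R7}.

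The term (\ref{shift}) must be kept, because $w=1$ does not solve the equations of motion of the regularized theory with $\varphi_{3K}=0$. It can be moved into $\varphi_p$ and $\varphi_\sigma$, but these are then no longer asymptotic. A similar $\ln^2(u/\bar u)$ correction is known for the twist two wave function \cite{R19}. We have made this comparison only in the heavy quark limit, and not with the full kernels of \cite{R6,R8}.

The inputs of \cite{R1}, $m=4.7$ GeV and $s_0=35$ GeV$^2$, give $L_0\simeq-1$. The table lists the averaged coefficients $\bar c_n$ and the resulting relative corrections for $\alpha_s(m)=0.22$ and $\beta_0=25/3$.
\[
\begin{array}{l|rrr|ccc}
&\bar c_0&\bar c_1&\bar c_2&\alpha_s&\alpha_s^2\beta_0&\alpha_s^3\beta_0^2\\ \hline
f_Bf^+,\ \mbox{twist 2}&16.9&89.6&538&0.39&0.31&0.27\\
f_Bf_T,\ \mbox{twist 2}&16.9&80.5&497&0.39&0.27&0.25\\
f_Bf^+,\ \mbox{twist 3}&1.6&21.8&189&0.04&0.07&0.09\\
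f_Bf_T,\ \mbox{twist 3}&3.6&24.0&217&0.08&0.08&0.11
\end{array}
\]
These numbers are only indicative. The neglected terms are of relative order $\eta_0\simeq0.37$, and the series contain the renormalon of the pole mass. A large part of the corrections is also expected to cancel against those to $f_B$ \cite{R3,R10}.

The table suggests three conclusions. First, the small one loop correction at twist three does not imply small higher orders. Second, the term (\ref{shift}) changes $\bar c_0$ for $f^+$ from $-0.1$ to $1.6$, which raises the twist three contribution by $4\%$. Third, the higher orders largely cancel in the ratio that enters eq.~(\ref{PL}). The $\alpha_s^2\beta_0$ term changes this ratio by about $-3\%$ at twist two and $+1\%$ at twist three.

\section{Conclusion}

We have derived the radiative corrections to the light cone sum rules for all three $B\to K$ formfactors, to all orders in the large $\beta_0$ approximation. Eqs.~(\ref{C})--(\ref{tw3}), (\ref{Rfin}) and (\ref{main}) express every order through two hypergeometric functions. To our knowledge, the two loop results for $f^-$, for $f_T$, for nonasymptotic wave functions and for twist three are new, as are all the higher orders. The one loop twist three coefficient acquires the additional term (\ref{shift}). The same kernels apply to $B\to\pi$ and $B_s\to K$.

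The $\alpha_s^2$ terms without $\beta_0$, the loop corrections proportional to $m_s$, and the loop corrections to the three particle terms have not been calculated. The uncertainty from quark--hadron duality is unchanged. We do not quote new values or errors for the formfactors. These require a numerical evaluation of (\ref{SR}) with a short distance mass and with $f_B$ taken to the same order.

\end{document}
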